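\documentclass[a4paper]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\LIS}{LIS}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{The range of D-finiteness for longest increasing subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the number of permutations of length $n$ with a longest increasing subsequence of length $k$
  is D-finite in a region $n\leq h(k)$ if and only if $h$ grows at most linearly.
  This confirms two conjectures of Kauers and Wang: the array is D-finite in every sector $k\geq n/r$,
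  and it is not D-finite as a whole.
  We also show that the recurrences of such a sector form an ideal of codimension $2^2+3^2+\dots+r^2$,
  and we give an explicit recurrence of minimal order for the cumulative counts.
\end{abstract}

\maketitle

\section{Introduction}

For $n\geq0$ and $k\geq1$, put
\[
a_{n,k}:=\#\{\sigma\in\mathfrak S_n\mid \LIS(\sigma)=k\},\qquad
u_k(n):=\#\{\sigma\in\mathfrak S_n\mid \LIS(\sigma)\leq k\}.
\]
Here $\LIS(\sigma)$ is the maximal length of an increasing subsequence of~$\sigma$.
The numbers $a_{n,k}$ form entry A047874 of the OEIS. For $1\leq k\leq n\leq6$ they are
\begin{center}
  \begin{tabular}{cccccc}
    1 \\
    1 & 1 \\
    1 & 4 & 1 \\
    1 & 13 & 9 & 1 \\
    1 & 41 & 61 & 16 & 1 \\
    1 & 131 & 381 & 181 & 25 & 1
  \end{tabular}.
\end{center}
By a theorem of Gessel~\cite{Gessel}, each column satisfies a linear recurrence of its own.
We are interested in recurrences that are uniform in~$k$.
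Let $\cO:=\Q(n,k)\langle S_n,S_k\rangle$ be the algebra of shift operators.
A \emph{recurrence operator} is an element $P=\sum c_{ij}(n,k)S_n^iS_k^j$ of $\cO$ with polynomial coefficients.
It acts by
\[
(Pa)_{n,k}=\sum_{i,j}c_{ij}(n,k)\,a_{n+i,k+j}.
\]
An array is \emph{D-finite}~\cite{Kauers} if it is annihilated by a nonzero recurrence operator free of $S_k$
and by one free of~$S_n$. As in~\cite{KW}, it is \emph{D-finite inside a region} if it agrees there with
some D-finite array.

Kauers and Wang~\cite{KW} proved that $a_{n,k}$ is D-finite inside the sector $k\geq n/2$, by establishing
\begin{align}
a_{n+1,k}+n^2a_{n-1,k}&=a_{n,k+1}+(2n-1)a_{n,k}+a_{n,k-1}&&(n<2k),\label{eq:kw1}\\
(n+1)^2(a_{n,k}+a_{n,k+1})&=(n-k+1)a_{n+1,k}+(n+k+1)a_{n+1,k+1}&&(n\leq2k)\label{eq:kw2}
\end{align}
for $n\geq1$, with $a_{n,0}=0$.
(They state \eqref{eq:kw1} for $n\leq 2k$, but their proof is for $n<2k$, and the identity fails at $(n,k)=(4,2)$.)
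They also guessed recurrences for $n/3<k<n/2$. They conjectured that the array is D-finite inside every sector
$k\geq n/r$, and that it is not D-finite on its whole domain. Our first result contains both statements.

\begin{theorem}\label{thm:region}
Let $h\colon\{1,2,\dots\}\to\{0,1,\dots,\infty\}$ be any function.
The array $a_{n,k}$ is D-finite inside the region $n\leq h(k)$ if and only if
$\limsup_{k\to\infty}h(k)/k<\infty$.
\end{theorem}

Kauers and Wang also asked for an understanding of the chain of ideals belonging to the sectors.
Let $\cI_r$ consist of the $\Q(n,k)$-multiples of those recurrence operators $P$ for which $(Pa)_{n,k}=0$
whenever $n\leq rk$. These sets are left ideals of~$\cO$, and $\cI_2\supseteq\cI_3\supseteq\cdots$.

\begin{theorem}\label{thm:ideals}
Let $r\geq2$, and let $P$ be a recurrence operator.
\begin{enumerate}
\item[(a)] We have
\[
\dim_{\Q(n,k)}\cO/\cI_r=2^2+3^2+\dots+r^2.
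\]
The least order of a nonzero element of $\cI_r$ free of $S_k$ is $2r(r-1)$.
\item[(b)] Let $r-1\leq\alpha<\beta\leq r$. If $(Pa)_{n,k}=0$ for all large $k$ and all $n$ with
$\alpha k<n<\beta k$, then $P\in\cI_r$. Conversely, if $P\in\cI_r$, then $(Pa)_{n,k}=0$ whenever all the terms
$a_{n',k'}$ of this expression satisfy $n'<r(k'+r-1)$.
\item[(c)] If $P\neq0$, there are integers $m\geq1$ and $c$ such that, for all large~$k$, the smallest $n$ with
$(Pa)_{n,k}\neq0$ is exactly $mk+c$. In particular, $\bigcap_r\cI_r=\{0\}$.
\end{enumerate}
\end{theorem}

The chain is therefore strictly decreasing, with codimensions $4,13,29,54,\dots$. The full array satisfies
no nontrivial linear recurrence with polynomial coefficients, even if shifts in $n$ and $k$ are mixed.
Complex coefficients would not help, because a recurrence for rational numbers can be split along a basis of $\C$
over~$\Q$.

Part~(a) implies that \eqref{eq:kw1} and \eqref{eq:kw2} generate~$\cI_2$. Indeed, \eqref{eq:kw2} has leading
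monomial $S_nS_k$, and it reduces \eqref{eq:kw1} to an operator $c_1S_n^2+c_2S_k^2+(\text{lower terms})$ with
$c_1c_2\neq0$, so the two generate an ideal of codimension at most~$4$.
Part~(b) then explains the observation in~\cite{KW} that the recurrences guessed for $n/3<k<n/2$ lie in this ideal.

For the cumulative counts, the shortest recurrence in $n$ can be written down for all sectors at once.
Let $X$ be the operator $(Xf)(n)=n^2f(n-1)$, with $(Xf)(0)=0$. Given $m\geq0$, set $C_{-1}=0$, $C_0=1$ and
\begin{equation}\label{eq:C}
C_{j+1}=\bigl(n-X-(m-j)(k+m-j)\bigr)C_j+j(2m+1-j)XC_{j-1}\qquad(0\leq j\leq2m),
\end{equation}
and define $L_m:=C_{2m+1}$. For example, $L_0=n-X$ and
\[
L_1=(n-X+k-1)\bigl((n-X)(n-X-k-1)+2X\bigr)+2X(n-X-k-1).
\]
The product $\Lambda_r:=L_{r-1}\cdots L_1L_0$ has order $1+3+\dots+(2r-1)=r^2$.

\begin{theorem}\label{thm:explicit}
For all $r,k\geq1$ and $n\geq0$,
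\begin{equation}\label{eq:explicit}
(\Lambda_ru_k)(n)=0\quad\Longleftrightarrow\quad n<r(k+r).
\end{equation}
No nontrivial recurrence in $n$ of order less than $r^2$, with coefficients in $\Q[n,k]$, holds for $u_k(n)$
throughout the sector $k\geq n/r$.
\end{theorem}

We have no comparable closed form for the recurrences involving~$S_k$. However, the proof exhibits $\cI_r$ as the
kernel of an explicit linear map, so that for each $r$ they can be computed by linear algebra, without guessing.

Let $b_{n,k}$ count the permutations in $\mathfrak S_n$ with $\LIS(\sigma)\geq k$.
Kauers and Koutschan~\cite[Conjecture~17]{KK} conjectured a recurrence for $b_{2n,n}$, which was proved in~\cite{KW}.
D-finiteness extends to every rational slope.

\begin{corollary}\label{cor}
For all positive integers $\alpha,\beta$, the sequences $(a_{\alpha n,\beta n})_{n\geq1}$ and
$(b_{\alpha n,\beta n})_{n\geq1}$ are D-finite.
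\end{corollary}

Our proofs start from the known nonlinear equations of Painlev\'e type for Gessel's determinants.
The unknowns in these equations are power series whose orders grow linearly with~$k$.
In the sector $n\leq rk$, only finitely many monomials in the unknowns are visible, and on these monomials the
equations become linear. We determine the composition factors of the resulting module, and we use the operators
$\Lambda_m$ to find the submodule generated by the array.

\section{Determinantal formulas for $a_{n,k}$}

Throughout, $x=t^2$, $\theta=x\frac{d}{dx}$, $S=S_k$ and $K=\Q(k)$, and $\ord$ denotes the order of a
Laurent series in~$x$. With the convention $1/j!=0$ for $j<0$, let
\[
g_s:=\sum_{m\geq0}\frac{x^m}{m!\,(m+s)!}\quad(s\in\Z),\qquad
D_k^{(\nu)}:=\det(g_{\nu+i-l})_{i,l=1}^k\quad(\nu=0,1,2,\dots).
\]
Thus $t^sg_s$ is the modified Bessel function $I_s(2t)$. Write $D_k:=D_k^{(0)}$ and $D_0:=1$.
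Gessel's formula~\cite[Section~7]{Gessel} says that
\[
D_k=\sum_{n\geq0}u_k(n)\frac{x^n}{n!^2},\qquad\text{so that}\qquad
A_k:=D_k-D_{k-1}=\sum_{n\geq0}a_{n,k}\frac{x^n}{n!^2}.
\]
On generating functions of this kind, the operators of the introduction act as
\begin{equation}\label{eq:dict}
n=\theta,\qquad X=x,\qquad S_n=x^{-1}\theta^2,
\end{equation}
and we make these identifications from now on.

We need two known results on $D_k$. For the first, put $q_k:=t^kD_k^{(1)}/D_k$.
Then $q_k=\frac{t^k}{k!}(1+O(x))$, and for $k\geq2$,
\begin{align}
t(1-q_k^2)(q_{k-1}+q_{k+1})&=kq_k,&
\frac{dq_k}{dt}&=(1-q_k^2)(q_{k-1}-q_{k+1}),\label{eq:tw1}\\
D_{k+1}D_{k-1}&=(1-q_k^2)D_k^2,&
\theta^2\log D_k&=x(1-q_k^2).\label{eq:tw2}
\end{align}
All of this is proved by Tracy and Widom~\cite[Sections II--VI]{TW}, whose $U_k$ equals $(-1)^{k+1}q_k$ by Cramer's
rule. The first identity is the discrete Painlev\'e~II equation of Periwal and Shevitz~\cite{PS}; see also
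Hisakado~\cite{Hisakado}. Suppressing the index~$k$, we write $D=D_k$ and
\[
p:=q_k,\qquad y:=tq_{k+1},\qquad w:=\frac{D_{k+1}}{D_k}-1.
\]

\begin{lemma}\label{lem:system}
For $k\geq2$ we have $p\in t^k\Q[[x]]$, $y\in t^{k+2}\Q[[x]]$ and $w\in x^{k+1}\Q[[x]]$. Moreover,
\begin{equation}\label{eq:theta}
\begin{aligned}
\theta p&=\tfrac k2p-(1-p^2)y,&\qquad \theta y&=(x-y^2)p-\tfrac k2y,\\
\theta w&=py(1+w),& \theta D&=\bigl((1-p^2)(x-y^2)+kpy\bigr)D,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:shift}
\begin{aligned}
Sp&=\frac yt,&\qquad Sy&=\frac1t\Bigl(\frac{(k+1)y}{1-y^2/x}-xp\Bigr),\\
S(1+w)&=(1-y^2/x)(1+w),& SD&=(1+w)D.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The formulas for $\theta p$, $\theta y$ and $Sy$ follow from \eqref{eq:tw1} at $k$ and $k+1$.
The rest of \eqref{eq:shift} follows from the definitions and the first identity in~\eqref{eq:tw2}.
From the formulas for $\theta p$ and $\theta y$, and the second identity in \eqref{eq:tw2}, we get
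\begin{align*}
\theta(py)&=xp^2-y^2=\theta^2\log(1+w),\\
\theta\bigl((1-p^2)(x-y^2)+kpy\bigr)&=x(1-p^2)=\theta^2\log D.
\end{align*}
Since $\theta$ is injective on series without constant term, this gives the formulas for $\theta w$ and~$\theta D$.
The orders of $p$ and $y$ are those of $q_k$ and $tq_{k+1}$, and the order of $w$ follows from $w(0)=0$ and the formula
for~$\theta w$.
\end{proof}

The second result is the formula of Borodin and Okounkov~\cite[Section~4]{BO}. For $k\geq0$ it states that
\[
D_k=e^x\det(1-H_k^2),\qquad H_k:=\bigl(J_{k+i+l+1}(2t)\bigr)_{i,l\geq0},\qquad
J_s(2t)=\sum_{m\geq0}\frac{(-1)^mt^{s+2m}}{m!\,(s+m)!}.
\]
Expanding into principal minors and applying the Cauchy--Binet formula, we obtain
\begin{equation}\label{eq:bo}
D_k=\sum_{j\geq0}E_{j,k},\qquad
E_{j,k}:=(-1)^je^x\sum_{\substack{0\leq i_1<\dots<i_j\\0\leq l_1<\dots<l_j}}
\Bigl(\det\bigl(J_{k+i_c+l_d+1}(2t)\bigr)_{c,d=1}^j\Bigr)^2.
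\end{equation}
Each squared determinant is divisible by $x^{j(k+1)+\sum i_c+\sum l_d}$. In particular, only finitely many of them
contribute to a given coefficient of $x^{-jk}E_{j,k}$, and this finite set does not depend on~$k$. Hence
\begin{equation}\label{eq:E}
E_{j,k}=\frac{x^{j(k+j)}}{k!^{2j}}R_j(k,x),
\end{equation}
where $R_j\in K[[x]]$ and the coefficients of $R_j$ have poles only at negative integers.

\section{Proof of the explicit recurrence}

We shall show that $L_m$ transforms $D_k^{(2m)}$ into $D_k^{(2m+2)}$, up to a sign and powers of~$x$.
Fix $k\geq1$ and $\nu\geq0$. For $0\leq j\leq k$, let $\mu_j$ be the minor of the $k\times(k+1)$ matrix
\begin{equation}\label{eq:matrix}
(g_{\nu+i-l})_{1\leq i\leq k,\ 0\leq l\leq k}
\end{equation}
obtained by deleting column~$j$. For all other $j$, let $\mu_j=0$. Note that $\mu_0=D_k^{(\nu)}$.
Since $g_s$ is the constant term of $z^se^{xz+1/z}$, Andr\'eief's identity gives
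\begin{equation}\label{eq:integral}
\mu_j=\frac1{k!}\int e_j(z)\,\Omega(z),\qquad
\Omega(z):=\prod_{i<l}|z_i-z_l|^2\prod_{i=1}^kz_i^\nu e^{xz_i+1/z_i}.
\end{equation}
Here $e_j$ is the elementary symmetric polynomial, and the integral is taken with respect to the uniform probability
measure on the torus $|z_1|=\dots=|z_k|=1$. For $j=0$, expanding the exponentials in Schur polynomials and using their
orthonormality yields
\begin{equation}\label{eq:positive}
D_k^{(\nu)}=\sum_{n\geq0}\frac{x^n}{n!\,(n+\nu k)!}
\sum_{\lambda\vdash n,\ \ell(\lambda)\leq k}f^\lambda f^{\lambda+(\nu^k)},
\end{equation}
where $f^\lambda$ counts standard tableaux of shape~$\lambda$. All coefficients of this series are positive.

The next lemma is known: up to normalization, it is the system of Forrester and Wei~\cite[Section~3]{FW}.
We include a short proof.

\begin{lemma}\label{lem:three}
For all $j\geq0$,
\[
\bigl(\theta+j(\nu+k+1-j)\bigr)\mu_j=(j+1)x\mu_{j+1}+(k+1-j)\mu_{j-1}.
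\]
\end{lemma}

\begin{proof}
Let $\delta_i=z_i\,\partial/\partial z_i$ and $\phi_i=\delta_ie_j$. The integral of $\sum_i\delta_i(\phi_i\Omega)$
vanishes, and
\[
\frac{\delta_i\Omega}{\Omega}=\nu+xz_i-\frac1{z_i}+\sum_{l\neq i}\frac{z_i+z_l}{z_i-z_l}.
\]
The claim now follows from $\theta\Omega=xe_1\Omega$ and the identities
\begin{align*}
\sum_i\phi_i=\sum_i\delta_i\phi_i&=je_j,&
\sum_iz_i\phi_i&=e_1e_j-(j+1)e_{j+1},\\
\sum_i\frac{\phi_i}{z_i}&=(k+1-j)e_{j-1},&
\sum_{i<l}\frac{z_i+z_l}{z_i-z_l}(\phi_i-\phi_l)&=j(k-j)e_j.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:border}
We have
\[
\sum_{j=0}^k(-1)^j\frac{(\nu+1)!}{(\nu+1-j)!}\,\mu_j=x^kD_k^{(\nu+2)}.
\]
\end{lemma}

\begin{proof}
The left-hand side is the determinant of the matrix \eqref{eq:matrix} with the additional top row
$\bigl((\nu+1)!/(\nu+1-l)!\bigr)_{l=0}^k$. For $l=k,k-1,\dots,1$, subtract $\nu+2-l$ times column $l-1$ from column~$l$.
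The top row becomes $(1,0,\dots,0)$. Because $g_{s-1}=sg_s+xg_{s+1}$, the entry in position $(i,l)$ with $i,l\geq1$
becomes
\[
g_{\nu+i-l}-(\nu+2-l)g_{\nu+1+i-l}=xg_{\nu+2+i-l}+(i-1)g_{\nu+2+(i-1)-l}.
\]
The remaining $k\times k$ matrix is thus the product of a lower triangular matrix with diagonal entries $x$ and the
matrix defining~$D_k^{(\nu+2)}$.
\end{proof}

For $\nu=0$, Lemma~\ref{lem:border} is the formula of Forrester and Hughes~\cite{FH} for the limiting density of the
smallest eigenvalue of a complex Wishart matrix. The idea of iterating it with tridiagonal operators of orders
$1,3,5,\dots$ was suggested by the singular vectors of Virasoro modules of central charge~$1$, in the form given by
Bauer, Di~Francesco, Itzykson and Zuber~\cite{BDIZ}. We use no results from that theory.

\begin{proof}[Proof of \eqref{eq:explicit}]
Let $\pi(\zeta)=\sum_j\mu_j(-\zeta)^j$ and $\vartheta=\zeta\partial_\zeta$. Lemma~\ref{lem:three} says that
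\[
\bigl(\theta+\vartheta(\nu+k+1-\vartheta)+x\partial_\zeta+\zeta(k-\vartheta)\bigr)\pi=0.
\]
Conjugation by $e^\zeta$ replaces $\partial_\zeta$ by $\partial_\zeta-1$ and $\vartheta$ by $\vartheta-\zeta$. This gives
\[
\bigl(\theta-x+\vartheta(\nu+k+1-\vartheta)+x\partial_\zeta-\zeta(\nu-\vartheta)\bigr)(e^\zeta\pi)=0.
\]
In terms of $\psi_j:=(-x)^jj!\,[\zeta^j](e^\zeta\pi)$, with $\psi_{-1}:=0$, the last equation reads
\[
\psi_{j+1}=\bigl(\theta-x+j(\nu+k-j)\bigr)\psi_j+j(\nu+1-j)x\psi_{j-1}.
\]
We have $\psi_0=D_k^{(\nu)}$, and Lemma~\ref{lem:border} shows that $\psi_{\nu+1}=(-x)^{\nu+1}x^kD_k^{(\nu+2)}$.

Now take $\nu=2m$. Since $j(2m+k-j)-m(k+m)=-(m-j)(k+m-j)$, the series $x^{m(k+m)}\psi_j$ satisfy the
recursion~\eqref{eq:C}. Consequently,
\[
L_m\bigl(x^{m(k+m)}D_k^{(2m)}\bigr)=-x^{(m+1)(k+m+1)}D_k^{(2m+2)},
\]
and by induction
\begin{equation}\label{eq:Lambda}
\Lambda_rD_k=(-1)^rx^{r(k+r)}D_k^{(2r)}.
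\end{equation}
Together with the positivity of the coefficients in~\eqref{eq:positive}, this proves~\eqref{eq:explicit}.
\end{proof}

The minimality statement of Theorem~\ref{thm:explicit} will be proved along with Theorem~\ref{thm:ideals}(a).

\section{Proofs of Theorems~\ref{thm:region} and~\ref{thm:ideals}}

The facts on differential modules used below can be found in \cite[Chapters 2 and~3]{vdPS}.

We consider sequences $f=(f_k)$ of series in $\Q((x))$, and identify two of them if they agree for all large~$k$.
The rings
\[
B:=K[x,x^{-1}],\qquad \cW:=B\langle\theta\rangle,\qquad \cA:=\cW\langle S,S^{-1}\rangle
\]
act on such sequences, and \eqref{eq:dict} embeds the recurrence operators into~$\cA$. For each $r\geq0$, the set
\[
\cG_r:=\{f\mid \ord f_k\geq rk-O(1)\}
\]
is an $\cA$-module, and $\cG_r\cG_s\subseteq\cG_{r+s}$.

By a \emph{monomial} we mean a product $p^iy^jw^l$ with $i+j$ even. Its \emph{weight} is $(i+j)/2+l$.
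There are $(m+1)^2$ monomials of weight~$m$, and they belong to $\cG_m$ by Lemma~\ref{lem:system}.

\begin{lemma}\label{lem:order}
Let $F$ be a formal $B$-linear combination of monomials with at least one nonzero coefficient, and let $m$ be the
least weight occurring in~$F$. Then there is an integer $c$ such that $\ord F(p,y,w)=mk+c$ for all large~$k$.
\end{lemma}

\begin{proof}
The terms of higher weight lie in $\cG_{m+1}$, so we may assume that all terms have weight~$m$.
Put $\epsilon=t^k/k!$. By \eqref{eq:theta}, the power series $p/\epsilon$, $y/\epsilon$, $w/\epsilon^2$ satisfy,
modulo~$x^k$, the system
\[
\theta\bar p=-\bar y,\qquad(\theta+k)\bar y=x\bar p,\qquad(\theta+k)\bar w=\bar p\bar y,\qquad \bar p(0)=1.
\]
This system determines the coefficients of $\bar p,\bar y,\bar w$ recursively, as rational functions of $k$ with poles
only at negative integers. Regard its solution as a triple of series in $K[[x]]$. Each fixed coefficient of
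$\epsilon^{-2m}F(p,y,w)$ agrees for large $k$ with the corresponding coefficient of
$F(\bar p,\bar y,\bar w)\in K((x))$, and the orders are bounded below independently of~$k$.
It therefore suffices to show that $F(\bar p,\bar y,\bar w)\neq0$; then $c$ is the order of this series.

After scaling $F$ by an element of~$K$, we may assume that its coefficients lie in $\Q[k][x,x^{-1}]$ and do not all
vanish at $k=-\frac12$. At this value of~$k$, the solution of the system is
\[
\bar p=\cos2t,\qquad\bar y=t\sin2t,\qquad\bar w=t\int_0^{4t}\frac{\sin s}{s}\,ds.
\]
By Liouville's theorem~\cite{Rosenlicht}, the sine integral is not elementary, so $\bar w$ is transcendental over
$\C(t,\cos2t,\sin2t)$. If $F(\bar p,\bar y,\bar w)$ were zero, the coefficient of each power of $w$ in the specialized
$F$ would be a homogeneous polynomial vanishing at $(\cos2t,t\sin2t)$. As $\tan2t$ is transcendental over $\C(t)$,
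all these polynomials would be zero, a contradiction.
\end{proof}

Fix $r\geq1$, and let
\[
M:=\sum_{i+j\text{ even},\ l\geq0}B\,p^iy^jw^lD\ \subseteq\ \cG_0/\cG_r.
\]
Since $D$ has constant term~$1$, Lemma~\ref{lem:order} shows that the elements $p^iy^jw^lD$ of weight less than $r$
form a $B$-basis of~$M$. Let $N$ be the span of those with $l=0$, and let $M^+=M\cap(\cG_1/\cG_r)$ be the span of
those of positive weight. Then $M=BD\oplus M^+$, and
\begin{equation}\label{eq:ranks}
\rank_BM=1^2+\dots+r^2,\qquad\rank_BN=r^2,\qquad\rank_B(N+wN)=r^2+(r-1)^2.
\end{equation}

By \eqref{eq:theta}, the operator $\theta$ maps $M$ into itself. It does not decrease the weight and does not increase
the degree in~$w$. In particular, the span $N_m$ of the basis elements of $N$ of weight at least $m$ is a $\cW$-module.
For $m<r$, the quotient $V_m:=N_m/N_{m+1}$ has the basis $v_j=p^{2m-j}y^jD$, $0\leq j\leq2m$, with
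\begin{equation}\label{eq:V}
\theta v_j=(m-j)kv_j-(2m-j)v_{j+1}+x(v_j+jv_{j-1}).
\end{equation}
If we filter $M$ first by the degree $l$ in $w$ and then by the weight, the successive quotients are the modules
$V_m$, one for each pair $(l,m)$ with $l+m<r$.

Next we consider the shift. If $F$ is a combination of monomials free of~$w$, then \eqref{eq:shift} gives
\[
S\bigl((1+w)^lFD\bigr)=(1+w)^{l+1}(1-y^2/x)^lS(F)D.
\]
The geometric series for $1/(1-y^2/x)$ terminates modulo~$\cG_r$. Hence $FD\mapsto(1-y^2/x)^lS(F)D$ maps each $N_m$
into itself. On $V_m$ it induces the substitution $k\mapsto k+1$, $p\mapsto y/t$, $y\mapsto((k+1)y-xp)/t$, which is
bijective because the linear change of $p,y$ has determinant~$1$. Therefore
\begin{equation}\label{eq:SN}
S^lN=(1+w)^lN\qquad(l\geq0).
\end{equation}
The sum of these modules is~$M$. As $w$ acts nilpotently, we get $SM=(1+w)M=M$. So $M$ and $M^+$ are $\cA$-modules.

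\begin{lemma}\label{lem:simple}
The $\cW$-module $V_m$ is simple.
\end{lemma}

\begin{proof}
Embed $K$ into $\C$ by sending $k$ to a transcendental number. The system $\theta p=\frac k2p-y$,
$\theta y=xp-\frac k2y$ is equivalent to Bessel's equation of order $k$ in the variable~$2t$.
By a theorem of Kolchin~\cite{Kolchin}, the differential Galois group of this equation over $\C(t)$ is
$\mathrm{SL}_2(\C)$ whenever $k-\frac12\notin\Z$. All its symmetric powers are therefore irreducible.
By \eqref{eq:V}, the module $\C(t)\otimes_BV_m$ is the tensor product of the $2m$th symmetric power with a module of
rank one, so it is irreducible as well.

It follows that a nonzero submodule $V'$ of $V_m$ has full rank over~$B$. The annihilator of $V_m/V'$ in $B$ is then a
nonzero ideal stable under~$\theta$. The only such ideal is~$B$, so $V'=V_m$.
\end{proof}

The following lemma lets us pass from differential equations to recurrences.
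For a $\cW$-module $U$ we write $\widehat U:=K(\theta)\otimes_{K[\theta]}U$. By \eqref{eq:dict}, this is a vector space
over $\Q(n,k)$.

\begin{lemma}\label{lem:mellin}
The module $M$ is torsion-free over $K[\theta]$ and finitely generated over $\cW_-:=K[x^{-1}]\langle\theta\rangle$.
Every $\cW$-submodule $U$ of $M$ satisfies $\dim\widehat U=\rank_BU$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:simple}, the composition factors of $M$ and of its submodules are among the~$V_m$.
The three properties are preserved under extensions, so it is enough to prove them for~$V_m$.

Write \eqref{eq:V} as $\theta v=(Y+xZ)v$, where $v$ is the column of the $v_j$, and $Y,Z$ are matrices over $K$ with
$Z$ unipotent. The entries of the columns $x^iv$, $i\in\Z$, form a $K$-basis of~$V_m$. As a $K[\theta]$-module, $V_m$
is thus presented by these generators and the relations
\[
(\theta-i-Y)\,x^iv=Z\,x^{i+1}v\qquad(i\in\Z).
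\]
Since $Z$ is invertible, the $v_j$ generate $V_m$ over~$\cW_-$. Over $K(\theta)$, the matrices $\theta-i-Y$ are
invertible too, so the $v_j$ form a basis of~$\widehat V_m$. Finally, the $K[\theta]$-torsion of $V_m$ is a
$\cW$-submodule. It is proper because $\widehat V_m\neq0$, and hence it is zero.
\end{proof}

Recall that $SA=(S-1)D=wD$. We can now identify the submodules generated by $D$ and~$A$.

\begin{lemma}\label{lem:generate}
In $M$ we have
\[
\cW D=N,\qquad\cA D=M,\qquad\cW(wD)=(N+wN)\cap M^+,\qquad\cA(wD)=M^+.
\]
\end{lemma}

\begin{proof}
Let $m<r$, and put $\Lambda_0=1$. The element $\Lambda_mD$ lies in $N$, and by \eqref{eq:Lambda} its order is exactly
$m(k+m)$. By Lemma~\ref{lem:order}, it belongs to $N_m$ but not to~$N_{m+1}$. Its image generates $V_m$ by
Lemma~\ref{lem:simple}. Descending induction on $m$ gives $N_m\subseteq\cW D$, which proves the first identity.
The second follows from~\eqref{eq:SN}.

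For the third identity, note that $N+wN=\cW D+\cW SD=\cW D+\cW(wD)$. Thus
\[
Q:=(N+wN)/\cW(wD)
\]
is a quotient of~$N$, and each $V_m$ occurs at most once among its composition factors. It is generated by the common
class of $D$ and~$SD$. By \eqref{eq:Lambda}, this class is annihilated both by $\Lambda_r$ and by $S\Lambda_rS^{-1}$.
Its monic minimal operator $G\in K(x)\langle\theta\rangle$ in $K(x)\otimes_BQ$ is a right factor of both.

The operator $\Lambda_r$ is monic in $\theta$ with coefficients in $K[x]$, so $x=0$ is a regular singular point.
Setting $X=0$ in \eqref{eq:C} shows that the exponents there are $j(k+j)$ with $|j|<r$. Those of $S\Lambda_rS^{-1}$
are $j(k+1+j)$. The only element of $K$ on both lists is~$0$. The exponents of a right factor are among those of the
whole operator, so all exponents of $G$ are zero. Modulo~$\Z$, the exponents are invariants of a regular singular
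differential module, and those of a subquotient are among them. By \eqref{eq:V}, the exponents of $V_m$ are $jk$ with
$|j|\leq m$. Hence no $V_m$ with $m\geq1$ occurs in~$Q$, and $Q$ has length at most one.
On the other hand, $\cW(wD)\subseteq M^+$, so $Q$ maps onto $M/M^+\cong V_0$. This map must be an isomorphism, which
is the third identity.

In particular, $\cA(wD)$ contains $(\theta-x)D\in N\cap M^+$ as well as $(S-1)D$. Since
\[
\cA=B+\cA(\theta-x)+\cA(S-1),
\]
we obtain $M=\cA D=BD+\cA(wD)$. As $\cA(wD)\subseteq M^+$ and $M=BD\oplus M^+$, the last identity follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}(a) and of the minimality in Theorem~\ref{thm:explicit}]
We first observe that for a recurrence operator~$P$,
\begin{equation}\label{eq:member}
P\in\cI_r\quad\Longleftrightarrow\quad PA\in\cG_r.
\end{equation}
Indeed, if $P\in\cI_r$, then $c(\theta,k)PA\in\cG_r$ for some nonzero polynomial~$c$, and $PA\in\cG_r$ because $M$ is
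torsion-free. Conversely, if $PA\in\cG_r$, then the points with $n\leq rk$ and $(Pa)_{n,k}\neq0$ lie on finitely many
lines of the form $k=\text{const}$ or $n-rk=\text{const}$. We can multiply $P$ by a polynomial vanishing on these lines.

Thus $\cI_r$ is the kernel of the map $\cO\to\widehat M$, $P\mapsto PA$. The image is a finite-dimensional subspace
stable under the injective semilinear maps $S$ and $x^{-1}=(\theta+1)^{-2}S_n$. It is therefore also stable under their
inverses, and equals $\widehat{\cA A}$. By Lemma~\ref{lem:generate}, $\cA A=M^+$. By Lemma~\ref{lem:mellin} and
\eqref{eq:ranks}, the dimension of the image is $2^2+\dots+r^2$.

In the same way, the least order of an element of $\cI_r$ free of $S_k$ is the dimension of $\widehat{\cW A}$.
The map $S$ takes $\cW A$ onto $\cW(wD)$, whose rank is $r^2+(r-1)^2-1=2r(r-1)$.
Finally, a recurrence in $n$ for $u_k(n)$ in the sector annihilates $D$ in~$M$. Its order is therefore at least
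$\dim\widehat{\cW D}=\rank_BN=r^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}(b)]
Put $f=PA$, and write $f_{n,k}$ for the coefficient of $x^n$ in~$f_k$. The ring $\cW_-$ is Noetherian. By
Lemma~\ref{lem:mellin}, the chain
\[
\cW_-f\subseteq\cW_-xf\subseteq\cW_-x^2f\subseteq\cdots
\]
in $M$ becomes stationary. Hence $x^{i+1}f\in\cW_-x^if=x^i\cW_-f$ for some~$i$, that is, $f\in x^{-1}\cW_-f$ in~$M$.
Comparing coefficients, we find an integer $d$ and polynomials $c_1,\dots,c_d\in K[n]$ such that
\[
f_{n,k}=c_1(n,k)f_{n+1,k}+\dots+c_d(n,k)f_{n+d,k}
\]
for all large $k$ and all $n\leq rk-d$. Suppose that $f_{n,k}=0$ for large $k$ and $\alpha k<n<\beta k$, and choose
$\gamma$ strictly between $\alpha$ and~$\beta$. For large~$k$, the $d$ coefficients following the position
$\lfloor\gamma k\rfloor$ vanish, and then so do all earlier ones. Thus $\ord f_k>\gamma k$. Since $\gamma>r-1$,
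Lemma~\ref{lem:order} forces $f=0$ in~$M$, and $P\in\cI_r$ by~\eqref{eq:member}.

For the converse, let $P\in\cI_r$. By \eqref{eq:bo}, we have $A=\sum_jA^{(j)}$ with
$A^{(j)}_k:=E_{j,k}-E_{j,k-1}$. By \eqref{eq:E}, the sum over $j\geq r$ has order at least $r(k+r-1)$, and
\[
(PA^{(j)})_k=\frac{x^{jk}}{k!^{2j}}\widetilde R_j(k,x)\qquad(k\geq1)
\]
for some $\widetilde R_j\in K((x))$ whose coefficients have no poles at positive integers. If $j<r$ were minimal with
$\widetilde R_j\neq0$, then $PA$ would have order $jk+O(1)$, contrary to~\eqref{eq:member}. So $\widetilde R_j=0$ for
all $j<r$. It follows that the array $a^{[r]}$ defined by
\begin{equation}\label{eq:ar}
\sum_{n\geq0}a^{[r]}_{n,k}\frac{x^n}{n!^2}:=\sum_{j<r}A^{(j)}_k
\end{equation}
is annihilated by $P$ for all $n\geq0$ and $k\geq1$. This array agrees with $a_{n,k}$ for $n<r(k+r-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}(c)]
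We have $SPA=SP(1-S^{-1})D$. Since $\cA$ has no zero divisors, we can write
\[
SP(1-S^{-1})=\sum_{l=0}^dS^lP_l,\qquad P_l\in\cW,\quad P_d\neq0.
\]
Choose $s$ such that $s^2$ exceeds the order of $P_d$ in~$\theta$. Then $P_dD\notin\cG_s$, because by
Lemma~\ref{lem:generate} the $\cW$-module generated by $D$ modulo $\cG_s$ has rank~$s^2$.

Now work in $M$ with $r=s+d$. By \eqref{eq:SN}, we have $S^lP_lD=(1+w)^lF_lD$, where the $F_l$ are free of~$w$.
As $S^dP_dD\notin\cG_s$, some monomial $p^iy^j$ of weight less than $s$ occurs in~$F_d$. The basis element
$p^iy^jw^dD$ has weight less than~$r$. It occurs in the term with $l=d$ and in no other term. Hence $SPA$, and with it
$PA$, is a nonzero element of~$M^+$. By Lemma~\ref{lem:order}, $\ord(PA)_k=mk+c$ for all large~$k$, with $1\leq m<r$.
This is the first claim, and \eqref{eq:member} gives $P\notin\cI_{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
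Suppose that $h(k)\leq rk$ for all $k>k_0$, where $r\geq2$. Consider the array that equals $a_{n,k}$ for $k\leq k_0$
and the array $a^{[r]}_{n,k}$ of \eqref{eq:ar} for $k>k_0$. It agrees with $a_{n,k}$ for $n\leq h(k)$.
Since $\cO/\cI_r$ has finite dimension, $\cI_r$ contains a nonzero recurrence operator free of $S_k$ and one free
of~$S_n$. Both annihilate $a^{[r]}$. After multiplication by $(k-1)\cdots(k-k_0)$, they annihilate our array, which is
therefore D-finite.

Conversely, suppose that $a_{n,k}$ agrees with a D-finite array for $n\leq h(k)$. Then there is a nonzero recurrence
operator $P$ free of $S_k$, say of order~$d$, with $(Pa)_{n,k}=0$ for $n\leq h(k)-d$.
By Theorem~\ref{thm:ideals}(c), $h(k)<mk+c+d$ for all large~$k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Fix~$j$, and expand the exponential, the determinants and the Bessel series in~\eqref{eq:bo}. This writes
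$n!^2[x^n]E_{j,k}$ as a finite linear combination of terminating sums of proper hypergeometric terms, with a number of
summation indices that depends only on~$j$. Such an array is holonomic, and the restriction of a holonomic array to a
lattice ray is D-finite~\cite{Lipshitz,WZ}. Choose $r\geq\max(2,\alpha/\beta)$. By \eqref{eq:E}, only the terms with
$j<r$ contribute to $u_{\beta n}(\alpha n)$ and $u_{\beta n-1}(\alpha n)$, where $u_0(n):=0$ for $n\geq1$.
These two sequences are thus D-finite, and so are
\[
a_{\alpha n,\beta n}=u_{\beta n}(\alpha n)-u_{\beta n-1}(\alpha n)
\qquad\text{and}\qquad
b_{\alpha n,\beta n}=(\alpha n)!-u_{\beta n-1}(\alpha n).\qedhere
\]
\end{proof}

\end{document}
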